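\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[TEO]{Remark}
\numberwithin{equation}{section}

\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\proj{{\mathbb P}}
\newcommand\ii{{\mathrm i}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title{Wahl maps along and near hyperplane sections of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo, Frediani and Pareschi proved that the second Wahl map of a curve
on an abelian surface has corank at least $2$, and conjectured a converse
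to their description of its image. We show that, for a general curve of
genus $g$ on a general primitively polarized abelian surface, the corank
is exactly $2$ if and only if $g\ge 18$. More generally the $k$-th Wahl
map, $k\ge2$, has corank at least $k$, with equality for the general such
curve once $g\ge k^2+6k+7$. We also prove the conjectured converse in a
neighborhood of the general such curve, for every $g\ge 12$.
\end{abstract}

\maketitle
\setlength{\parskip}{.06in}

\section{Introduction}
To what extent does the second Wahl map
$$\gamma^2_C:I_2(C)\rightarrow H^0(K_C^4)$$
detect that a smooth complex curve $C$ lies on an abelian surface? Here
$I_2(C)$ is the kernel of $S^2H^0(K_C)\rightarrow H^0(K_C^2)$. If $C$ is
contained in an abelian surface $X$, then $W=H^0(\Omega^1_X)$ is a
base-point-free pencil in $H^0(K_C)$, and the main theorem of Colombo,
Frediani and Pareschi (\cite{cfp}, Theorem A) states that
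\begin{equation}\label{cfp}
\im\gamma^2_C\subseteq S^2W\cdot H^0(K_C^2),
\end{equation}
a subspace of codimension $2$. By contrast, $\gamma^2_C$ is surjective for
the general curve of genus $g\ge18$ (Calabri-Ciliberto-Miranda,
\cite{ccm}), and so is the $k$-th Wahl map $\gamma^k_C$ for
$g>4(k+2)^2+2$ (Rios Ortiz, \cite{ro}). Two problems are left open by
\cite{cfp}.

\noindent - \emph{When is (\ref{cfp}) an equality?} By \cite{cfp} it is
enough that the second gaussian map $\gamma^2_X$ of $\OO_X(C)$ be
surjective, as happens for $7$-th and higher powers of ample bundles.
Alvarado (\cite{al}, Theorems 1.1(3) and 1.4) later proved that
$\gamma^k_X$ is surjective if the Seshadri constant of $\OO_X(C)$ exceeds
$2k+4$, a condition which forces $g>2(k+2)^2+1$. Surjectivity on the
surface cannot give the whole answer. On a general surface of type
$(1,g-1)$, with $g\ge 8$, the source and the target of $\gamma^2_X$ have
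dimensions $(g-1)(g-8)/2$ and $12(g-1)$, so one needs $g\ge32$. On the
curve the numerical threshold is $g=18$.

\noindent - \emph{Does (\ref{cfp}) characterize curves on abelian
surfaces?} This is conjectured in \cite{cfp} for sufficiently
Brill-Noether general curves. The model is the converse of Wahl's theorem
\cite{wahl} on curves on K3 surfaces, since obtained (allowing limits of
K3 surfaces) by Arbarello, Bruno and Sernesi \cite{abs}.

By a \emph{general abelian section} of genus $g$ we will mean a general
curve $C\in|L|$, where $(X,L)$ is a general polarized abelian surface of
type $(1,g-1)$. Our first result solves the first problem for these
curves, and extends (\ref{cfp}) to all orders.

\begin{theoremalpha}\label{A}
Let $C$ be a smooth curve of genus $g\ge2$ on an abelian surface $X$, and
let $W=H^0(\Omega^1_X)$. For every $k\ge2$ the image of $\gamma^k_C$ is
contained in $S^kW\cdot H^0(K_C^2)$, which has codimension $k$ in
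$H^0(K_C^{k+2})$. If $C$ is a general abelian section, then:

\noindent{\rm(a)} for $k=2$ equality holds if and only if $g\ge 18$;

\noindent{\rm(b)} for $k\ge3$ equality holds if $g\ge k^2+6k+2$ ($k$ even)
or $g\ge k^2+6k+7$ ($k$ odd);

\noindent{\rm(c)} the first Wahl map $\gamma^1_C$ is surjective if
$g\ge14$.
\end{theoremalpha}

Our second result is the local form of the conjecture. It involves only the
second Wahl map, and no Brill-Noether hypothesis.

\begin{theoremalpha}\label{B}
Let $C\subset X$ and $W$ be as above. Consider the following statements
about the curves $C'$, and the pencils $W'\subset H^0(K_{C'})$,
sufficiently close to $C$ and $W$.

\noindent{\rm(1)} $\im\gamma^2_{C'}\subseteq S^2W'\cdot H^0(K_{C'}^2)$ if
and only if $C'$ lies on an abelian surface $X'$ with
$W'=H^0(\Omega^1_{X'})$. The scheme defined by this inclusion is smooth of
dimension $g+1$.

\noindent{\rm(2)} $\gamma^2_{C'}$ fails to be surjective if and only if
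$C'$ lies on an abelian surface.

\noindent Both statements hold whenever $\gamma^2_X$ is surjective. For a
general abelian section, {\rm(1)} holds if $g\ge12$ and {\rm(2)} holds if
$g\ge28$.
\end{theoremalpha}

\begin{introcorollary}
For $g\ge38$ there is a Zariski open subset of $M_g$, containing all curves
which lie on a simple abelian surface, in which a curve lies on an abelian
surface if and only if its second Wahl map is not surjective.
\end{introcorollary}

Let us say what remains open. We do not prove the global conjecture:
Theorem \ref{B} shows that abelian sections form an irreducible component
of the locus (\ref{cfp}), but it does not exclude other components
containing Brill-Noether general curves. For a general abelian section,
(1) is false for $4\le g\le6$ and (2) is false for $4\le g\le21$ (Remark
\ref{limits}); we do not decide the intermediate genera. The bounds in
Theorem \ref{A}(b) exceed the numerically expected one, $(k+1)(k+4)$, by at
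most $k+3$.

The inclusion in Theorem \ref{A} comes from the trace of $2$-forms under
the difference map $C\times C\rightarrow X$, that is from Abel's theorem in
the form given by Griffiths \cite{gr}. Near the diagonal this trace makes
sense for any pair $(C,W)$, and Theorem \ref{B} follows from a formula for
its derivative. The ranks are computed on \'etale cyclic covers of curves
of genus $2$, whose use for polarizations of type $(1,d)$ goes back to
Ramanan \cite{ra}. We let them degenerate to cycles of elliptic curves,
where everything reduces to Vandermonde determinants.

\section{Preliminaries on traces and theta functions}

\subsection{Wahl maps and canonical pencils}
Let $C$ be a smooth curve of genus $g\ge2$ and $V=H^0(K_C)$. We identify
$V\otimes V$ with $H^0(K_{C\times C})$. If $P\in V\otimes V$ vanishes to
order at least $k$ along the diagonal, then locally
$P=(s-s')^ku(s,s')\,ds\wedge ds'$, and
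$\gamma^k_C(P)=u(s,s)\,ds^{k+2}$. The image of $\gamma^k_C$ does not change
if one restricts to symmetric tensors ($k$ even) or to skew-symmetric ones
($k$ odd).

Let $W=\langle w_1,w_2\rangle\subset V$ be a base-point-free pencil. Put
$D=w_1\otimes w_2-w_2\otimes w_1$ and $R=\gamma^1_C(D)$. Away from the zero
section, $(w_1,w_2)$ is a finite map of degree $2g-2$ from the total space
of $T_C$ to $\CC^2\setminus0$, ramified along $R=0$. For
$\sigma\in H^0(K_C^{k+2})$ and general $v\in\CC^2$ we set
$$\lambda_W(\sigma)(v)=\sum_{\xi\in T_C,\ (w_1,w_2)(\xi)=v}
\frac{\sigma(\xi)}{R(\xi)}.$$
Then $\lambda_W(\sigma)\,dv_1\wedge dv_2$ is the trace of a holomorphic
form. Hence $\lambda_W(\sigma)$ is a homogeneous polynomial of degree
$k-1$, and it is zero if $k=0$.

\begin{LEM}\label{lambda}
For $k\ge1$ the map $\lambda_W:H^0(K_C^{k+2})\rightarrow S^{k-1}W$ is
surjective, with kernel $S^kW\cdot H^0(K_C^2)$.
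\end{LEM}
\proof The maps $\lambda_W$ commute with multiplication by $W$, vanish on
$H^0(K_C^2)$, and send $R$ to $2g-2$. So $\lambda_W$ is surjective and
kills $S^kW\cdot H^0(K_C^2)$. This subspace has codimension $k$, by the
exact sequence
$$0\rightarrow S^{k-1}W\otimes K_C\rightarrow S^kW\otimes K_C^2\rightarrow
K_C^{k+2}\rightarrow0.\qquad\qed$$

\subsection{The local trace}
Near the diagonal of $C\times C$ we have the map
$\delta(p,p')=\int_{p'}^p(w_1,w_2)\in\CC^2$, and
$\delta^*(dv_1\wedge dv_2)=-D$. Locally $\delta=(s-s')n(s,s')$, where
$n(s,s)\,ds=(w_1,w_2)$. Fix $v$ such that $v_2w_1-v_1w_2$ has simple zeros.
By the implicit function theorem, for small $\epsilon\neq0$ the equation
$\delta=\epsilon v$ has exactly $2g-2$ solutions near the diagonal, one for
each $\xi$ in the sum above, and at this solution
$s-s'=\epsilon\,ds(\xi)+O(\epsilon^2)$. Let $\tr P(\epsilon v)$ be the sum
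of the values of $P/D$ at these solutions. If $P$ vanishes to order at
least $k$ along the diagonal, we get
\begin{equation}\label{expansion}
\tr P(\epsilon v)=\epsilon^{k-1}\lambda_W(\gamma^k_CP)(v)+O(\epsilon^k).
\end{equation}

\subsection{Theta functions of one variable}
Let $\vartheta$ be the odd theta function of $E=\CC/(\pi\ZZ+\pi\tau\ZZ)$,
normalized by $\vartheta'(0)=1$. The function $Z=\vartheta'/\vartheta$
satisfies $Z(z+\pi)=Z(z)$ and $Z(z+\pi\tau)=Z(z)-2\ii$. Kronecker's
function is
$$F(x,a)=\frac{\vartheta(x+a)}{\vartheta(x)\vartheta(a)}
=\frac1x\sum_{i\ge0}e_i(a)x^i,\qquad e_0=1.$$
We write $F'=\partial F/\partial a$. A limit case of Fay's identity
\cite{fay} is
\begin{equation}\label{fay}
F(x,a)F(y,-a)=F(x-y,a)\bigl(Z(y)-Z(x)\bigr)+F'(x-y,a).
\end{equation}
(For fixed $x-y$ both sides are elliptic in $y$, with the same two simple
poles, and their difference vanishes at $y=0$.) Put
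$\eta=e^{2\pi\ii\tau}$. The classical expansion
$F(x,a)=\cot x+\cot a+4\sum_{m,n\ge1}\eta^{mn}\sin(2mx+2na)$ (\cite{ww},
Ch.~XXI) gives
\begin{equation}\label{fourier}
\begin{gathered}
e_1=\cot a+O(\eta),\qquad
e_2=-\tfrac13+8\sum_{m,n\ge1} m\,\eta^{mn}\cos 2na,\\
e_3=-8\sum_{m,n\ge1} m^2\eta^{mn}\sin2na.
\end{gathered}
\end{equation}

\begin{LEM}\label{vandermonde}
{\rm(i)} If $u_1,\dots,u_n$ are linearly independent meromorphic functions
on $\CC$, then $\det\bigl(u_i(mh)\bigr)_{1\le i,m\le n}\ne0$ for general
$h\in\CC$.

\noindent{\rm(ii)} The functions $a^je_i(a)$, $i,j\ge0$, are linearly
independent.
\end{LEM}
\proof (i) We may assume that the $u_i$ have distinct orders $\nu_i$ at
$0$. The leading coefficient of the determinant at $h=0$ is then a non-zero
multiple of the generalized Vandermonde determinant
$\det(m^{\nu_i})\neq0$.

(ii) The $e_i$ have period $\pi$, so it suffices to show that they are
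independent. Now $i!\,\vartheta e_i$ is $\vartheta^{(i)}$ plus a linear
combination of lower derivatives. The derivatives of $\vartheta$ are
independent, since $\vartheta$ has infinitely many non-zero Fourier
coefficients.\qed

\section{The Wahl maps of curves on abelian surfaces}
In this section we prove Theorem \ref{A}. We choose linear coordinates
$x_1,x_2$ on the universal cover of $X$, and put $\omega=dx_1\wedge dx_2$
and $w_j=dx_j|_C$.

\subsection{The inclusion}\label{inclusion}
If $C\subset X$, then $\delta$ extends to the difference map
$C\times C\rightarrow X$, of degree $C^2=2g-2$. So the $2g-2$ points used
to define $\tr P$ form a whole fiber, and $-(\tr P)\,\omega$ is the trace
of the holomorphic $2$-form $P$. This trace is a holomorphic form on $X$.
Therefore $\tr P$ is constant, and (\ref{expansion}) gives
$\lambda_W\circ\gamma^k_C=0$ for $k\ge2$. With Lemma \ref{lambda} this
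proves the first assertion of Theorem \ref{A}.

Suppose that equality holds for $k=2$, so that $\gamma^2_C$ has rank
$7g-9$. Then $g\ge3$. The curve is not hyperelliptic, for otherwise the
image would consist of invariant quartic differentials, which form a space
of dimension $4g-3$. Hence $\binom{g-2}2\ge7g-9$, that is $g\ge18$. This is
the ``only if'' part of (a).

\subsection{A degeneration}\label{degeneration}
Fix $\tau$ and a general $h\in\CC$, and let $d=g-1$. Let $G$ be the
quotient of $\CC\times\CC^*$, with coordinates $x_1=z$ and
$x_2=\log\zeta$, by $(z,\zeta)\mapsto(z+\pi,\zeta)$ and
$(z,\zeta)\mapsto(z+\pi\tau,e^{2\ii h}\zeta)$. For small $q\ne0$ put
$$T(z,\zeta)=(z+h,q\zeta),\qquad
\varphi_m=q^{m(m-1)/2}\zeta^m\vartheta(z+mh),\qquad
\theta=\sum_{m\in\ZZ}\varphi_m.$$
Then $\varphi_m\circ T=\zeta^{-1}\varphi_{m+1}$. Up to a translation and an
exponential factor, $\theta$ is the Riemann theta function of the
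principally polarized surface $G/\langle T\rangle$. As $q\to0$ it tends to
$\theta_0=\vartheta(z)+\zeta\vartheta(z+h)$, whose zero set is the graph of
$\zeta(z)=-\vartheta(z)/\vartheta(z+h)$. On this graph
$$dx_2=\psi(z)\,dz,\qquad \psi(z)=Z(z)-Z(z+h).$$
Since $\psi$ is not constant, for small $q$ the theta divisor $Y$ is not a
union of elliptic curves. So it is smooth of genus $2$.

Let $X=G/\langle T^d\rangle$, and let $C\subset X$ be the preimage of $Y$.
It is a smooth curve of genus $g$. Its polarization has type $(1,d)$,
because it is preserved by a translation of order $d$. For $\chi^d=1$, a
subscript $\chi$ will denote the eigenspace on which $T^*=\chi^{-1}$. By
Riemann-Roch on $Y$, the space $H^0(K_C^{j+2})_\chi$ has dimension $2j+3$
for $j\ge0$. Since $\lambda_W$ is $T$-invariant, \S\ref{inclusion} gives
\begin{equation}\label{upper}
\operatorname{rk}(\gamma^j_C)_\chi\le2j+3,\qquad
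\operatorname{rk}(\gamma^j_C)_1\le j+3\quad\text{for }j\ne1.
\end{equation}
Our aim is to show that these bounds are attained (the second one when it
applies, and the first one otherwise).

Consider the meromorphic functions on $G$
$$f_j=\frac1\theta\sum_{m>j}\varphi_m\quad(j\ge0),\qquad
f_j=-\frac1\theta\sum_{m\le j}\varphi_m\quad(j<0),$$
and the forms
$\alpha_j=\Res(f_j\omega)=\theta f_j\,dz/(\zeta\partial_\zeta\theta)$ on
$\{\theta=0\}$. The function $T^*f_j-f_{j+1}$ is constant, so
$T^*\alpha_j=\alpha_{j+1}$, and the sum of the $\alpha_j$ over a residue
class modulo $d$ belongs to $V$. Put $\nu(j)=|j|(|j|+1)/2$. As $q\to0$, the
function $q^{-\nu(j)}f_j$ tends to
\begin{equation}\label{f0}
f^0_j=\frac{\zeta^{j+1}\vartheta(z+(j+1)h)}{\theta_0}\quad(j\ge0),\qquad
f^0_j=-\frac{\zeta^{j}\vartheta(z+jh)}{\theta_0}\quad(j<0).
\end{equation}
Accordingly $q^{-\nu(j)}\alpha_j$ tends to $b_j(z)\,dz$, where, for
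$j\ge0$,
$$b_j=\zeta(z)^j\,\frac{\vartheta(z+(j+1)h)}{\vartheta(z+h)},\qquad
b_{-j}=\zeta(z)^{-j}\,\frac{\vartheta(z-jh)}{\vartheta(z)}.$$
Limits of forms are taken on the branch of $C$ which converges to the
graph, over a fixed disc in $E\setminus\{0,-h\}$.

For $0\le r<d/2$ we define elements of $(V\otimes V)_\chi$ by
$$P_r=\sum_{j-j'\equiv r\ (d)}\chi^j\alpha_j\otimes\alpha_{j'},\qquad
P_*=w_2\otimes\sum_j\chi^j\alpha_j.$$
The function $\nu$ is even and strictly convex, and $r<d/2$. Hence the
terms of $P_r$ of lowest order in $q$ are those with $j-j'=r$ and
$|j+j'|\le1$. After rescaling, $P_*$, $P_{2j}$ and $P_{2m-1}$ therefore
converge to $dz\wedge dz'$ times the following rational functions on
$E\times E$:
$$\Psi=\psi(z),\qquad A_j=b_j(z)b_{-j}(z'),$$
$$B_m=\vartheta(mh)^{-2}
\bigl(b_{m-1}(z)b_{-m}(z')+\chi\, b_m(z)b_{1-m}(z')\bigr).$$

\subsection{The limit tensors}
In the limit, $\delta$ becomes $v=(v_1,v_2)$, with $v_1=z-z'$ and
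$e^{v_2}=\zeta(z)/\zeta(z')$. It changes sign when $z$ and $z'$ are
exchanged. It is invariant under the involution
$\iota(z,z')=(-h-z',-h-z)$, which preserves the diagonal and exchanges
$\psi(z)$ with $\psi(z')$. For $m\ge1$, and for a rational function $P$ on
$E\times E$, put
$$S_m=e^{mv_2}F(v_1,mh),\qquad
\tr_0P=\frac{P-\iota^*P}{\psi(z')-\psi(z)}.$$

\begin{LEM}\label{identities}
{\rm(i)} $A_0=1$, and $A_j$ is a non-zero multiple of $S_{j+1}-S_j$ for
$j\ge1$. Moreover $S_1(v)+S_1(-v)=\psi(z)+\psi(z')+2Z(h)$.

\noindent{\rm(ii)} $\tr_0A_j=0$, $\ \tr_0\Psi=-1$ and
$\tr_0B_m=(1-\chi)S_m$.
\end{LEM}
\proof (i) As a function of $z$, $S_m$ is elliptic. Its poles are a simple
one at $z'$, of residue $1$, and one of order $m$ at $-h$; it vanishes to
order $m$ at $0$. So $S_{j+1}-S_j$ is a non-zero section of
$\OO_E((j+1)[-h]-j[0])$, and these sections are the multiples of $b_j$. In
the same way, as a function of $z'$ it is a multiple of $b_{-j}$. The
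description of $S_1$ also gives $S_1=Z(z-z')-Z(z+h)+Z(z')+Z(h)$, whence the
last formula.

(ii) Only the third formula needs proof. With $a=mh$ we have
$$B_m=e^{mv_2}\bigl(F(z,a)F(z',-a)+\chi F(z+h,a)F(z'+h,-a)\bigr).$$
By (\ref{fay}) this equals
$S_m(u+\chi\,\iota^*u)+(1+\chi)e^{mv_2}F'(v_1,a)$, where $u=Z(z')-Z(z)$.
Finally $u-\iota^*u=\psi(z')-\psi(z)$.\qed

For $l\ge0$ let $n_l=\lfloor(l+2)^2/4\rfloor$. This is the number of pairs
$i,j\ge0$ with $i+j\le l$ and $i+j\equiv l\pmod 2$. Put
$$S_m^{[l]}=S_m(v)-(-1)^lS_m(-v)
=\frac2{v_1}\sum_{i+j\equiv l\ (2)}\frac{m^je_i(mh)}{j!}\,v_1^iv_2^j.$$
Along the diagonal $v_2/v_1$ restricts to the non-constant function $\psi$.
Hence $\sum c_mS_m^{[l]}$ vanishes to order at least $l$ along the diagonal
if and only if
\begin{equation}\label{moments}
\sum_mc_m\,m^je_i(mh)=0\qquad\text{for }i+j\le l,\quad i+j\equiv l\ (2).
\end{equation}
Let ${\mathcal E}_l$ be the list $S_1^{[l]},\dots,S^{[l]}_{n_l}$ if $l$ is
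even, and the list $1,S_1^{[l]},\dots,S^{[l]}_{n_l-1}$ if $l$ is odd.

\begin{LEM}\label{interpolation}
No non-trivial linear combination of ${\mathcal E}_l$ vanishes to order at
least $l$ along the diagonal.
\end{LEM}
\proof By Lemma \ref{vandermonde}, any $n$ of the equations (\ref{moments})
are independent in the unknowns $c_1,\dots,c_n$. For $l$ even we use all of
them. For $l$ odd the constant function affects only the equation
$(i,j)=(1,0)$, and we use the other $n_l-1$.\qed

\subsection{End of the proof of Theorem \ref{A}}\label{end}
Fix $k\ge0$ and write $P^\sharp(z,z')=P(z,z')+(-1)^kP(z',z)$. For
$\chi\neq1$ let ${\mathcal F}_\chi$ be the list
\begin{align*}
&\Psi^\sharp,\quad A_0^\sharp,\dots,A^\sharp_{n_{k+1}-2},\quad
B_1^\sharp,\dots,B^\sharp_{n_k}&&(k\text{ even}),\\
&\Psi^\sharp,\quad A_1^\sharp,\dots,A^\sharp_{n_{k+1}-1},\quad
B_1^\sharp,\dots,B^\sharp_{n_k-1}&&(k\text{ odd}).
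\end{align*}
For $\chi=1$ we take the same list, but keep only the $B_m^\sharp$ with
$m\le\lfloor k/2\rfloor+1$.

\begin{PROP}\label{independent}
No non-trivial linear combination $P$ of ${\mathcal F}_\chi$ vanishes to
order at least $k+1$ along the diagonal.
\end{PROP}
\proof Suppose that $P$ vanishes to this order, and let $c_m$ be the
coefficient of $B_m^\sharp$. Then $\tr_0P$ vanishes to order at least $k$.
By Lemma \ref{identities}(ii),
$$\tr_0A_j^\sharp=0,\qquad \tr_0\Psi^\sharp=(-1)^k-1,\qquad
\tr_0B_m^\sharp=(1-\chi)S_m^{[k]}.$$
If $\chi\ne1$, Lemma \ref{interpolation} with $l=k$ shows that all $c_m$
vanish and that, for $k$ odd, so does the coefficient of $\Psi^\sharp$.

If $\chi=1$, put $(z,z')=(\epsilon t,\epsilon)$ and let $\epsilon\to0$.
Then $\Psi$ and $A_j$ are $O(\epsilon^{-1})$, while
$\epsilon^2B_m\to t^{m-1}$. So $\sum c_m(t^m+(-1)^kt^{-m})$ vanishes to
order at least $k+1$ at $t=1$. This means that $\sum c_mm^j=0$ for
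$j=k,k-2,\dots\ge0$, and therefore all $c_m$ vanish. For $k$ odd $\tr_0P$
is now a constant vanishing on the diagonal, so again $\Psi^\sharp$ does
not occur.

In both cases, as $S_m^\sharp=S_m^{[k+1]}$, Lemma \ref{identities}(i) shows
that the remaining members of ${\mathcal F}_\chi$ are independent linear
combinations of ${\mathcal E}_{k+1}$. We conclude by Lemma
\ref{interpolation} with $l=k+1$.\qed

The members of ${\mathcal F}_\chi$ are limits of tensors in
$(V\otimes V)_\chi$, symmetric or skew-symmetric according to the parity of
$k$, provided that all the $P_r$ involved satisfy $r<d/2$. For $k\ge1$ the
largest $r$ comes from the last $A_j$. It equals $(k^2+6k)/2$ for $k$ even
and $(k^2+6k+5)/2$ for $k$ odd. So the condition reads $g\ge k^2+6k+2$,
respectively $g\ge k^2+6k+7$. For $k=0$ it reads $g\ge4$.

Assume this condition, and let $j$ run through $k,k-2,\dots\ge0$. On tensors
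in $(V\otimes V)_\chi$ with the given symmetry, the $k$-jet along the
diagonal is a linear map of rank
$\sum_j\operatorname{rk}(\gamma^j_C)_\chi$. By Proposition
\ref{independent}, for small $q$ this rank is at least the length of
${\mathcal F}_\chi$. That length is $\sum_j(2j+3)$ if $\chi\ne1$. If
$\chi=1$, it is $\sum_j(j+3)$ for $k$ even and $1+\sum_j(j+3)$ for $k$ odd.
Thus the bounds (\ref{upper}) are attained: for these $j$ the map
$\gamma_C^j$ has corank $j$ if $j\ge2$, and is surjective if $j\le1$.

The pairs $C\subset X$ of type $(1,d)$ form an irreducible family. On it
the rank of the jet map is lower semicontinuous, and by \S\ref{inclusion}
it cannot exceed the value just found. So the general abelian section has
the same coranks. This proves (a), (b) and (c).\qed

\section{The second Wahl map near curves on abelian surfaces}
This section contains the proof of Theorem \ref{B}. For $C\subset X$ we
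have an orthogonal decomposition $H^1(C,\CC)=H^1(X,\CC)\oplus H$, where $H$
is the image of the residue map $H^2(X\setminus C,\CC)\rightarrow
H^1(C,\CC)$. Correspondingly $V=W\oplus V_0$, where $V_0=V\cap H$ consists
of the forms $\Res(f\omega)$ with $f\in H^0(\OO_X(C))$.

Every $\alpha\in V$ is $\Res(f_\alpha\omega)$ for a meromorphic function
$f_\alpha$ on $\CC^2$, with at most simple poles over $C$, which changes by
additive constants under the lattice. For $\alpha\in W$ one takes a
logarithmic derivative of the theta function of $C$. The derivatives
$\partial_if_\alpha=\partial f_\alpha/\partial x_i$ belong to
$H^0(\OO_X(2C))$, and we define
$$\rho_{ij}:V\otimes V\rightarrow H,\qquad
\rho_{ij}(\alpha\otimes\beta)
=\Res\,[\partial_if_\alpha\,\partial_jf_\beta\ \omega].$$
This is well defined: $f_\alpha$ is unique up to an affine function, and
the classes $[df_\beta\wedge dx_j]$ extend to $X$, so they have no residue.

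\subsection{The derivative of the trace}
Let $(C_t,w_{1,t},w_{2,t})$ be a deformation of $(C,w_1,w_2)$, depending
smoothly on a real parameter, and let $W_t=\langle w_{1,t},w_{2,t}\rangle$.
We identify the $C_t$ with $C$ as differentiable manifolds, and a dot
denotes the derivative at $t=0$. The sign $\doteq$ means equality up to a
universal non-zero factor.

\begin{PROP}\label{derivative}
For every smooth family $Q_t\in I_2(C_t)$,
$$\frac{d}{dt}\Big|_{t=0}\lambda_{W_t}(\gamma^2_{C_t}Q_t)(v)\doteq
\sum_{i,j}v_i\int_C\rho_{ij}(Q_0)\wedge\dot w_j.$$
\end{PROP}
\proof Let $r:U\rightarrow C$ be the retraction of a small tubular
neighborhood of $C$ in $X$. For small $t$, the local primitives of the
closed forms $dx_j+r^*(w_{j,t}-w_j)$ are the coordinates of a complex
structure $U_t$ on $U$, in which $C_t$ is a complex curve. Let $\omega_t$
be the wedge product of these two forms. The changes of coordinates are
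translations. So, for small real $\epsilon$, translation by $-\epsilon v$
is a holomorphic map $\phi_\epsilon:C_t\rightarrow U_t$. We write $L_v$ for
the Lie derivative along the flow of translations by real multiples of $v$.

Let $\alpha_t,\beta_t\in H^0(K_{C_t})$ be smooth families, with values
$\alpha,\beta$ at $t=0$. On the members of an open cover of $U$ choose
meromorphic functions $m_{a,t}$ of $U_t$, depending smoothly on $t$, with
at most simple poles along $C_t$ and $\Res(m_{a,t}\omega_t)=\beta_t$. With
a partition of unity $\{\sigma_a\}$, put
$$f_t=f_\beta+\sum_a\sigma_a(m_{a,t}-m_{a,0}).$$
This function has the same periods as $f_\beta$, and differs from each
$m_{a,t}$ by a smooth function. Hence $o_t=\bar\partial_tf_t$ extends to a
smooth form on $U$, and $o_0=0$. The poles of
$(f_t\circ\phi_\epsilon)\alpha_t$ correspond to the solutions of
$\delta=\epsilon v$, and up to a fixed sign the residues are the values of
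$\alpha_t\otimes\beta_t/D$. By Stokes' theorem,
$$\tr(\alpha_t\otimes\beta_t)(\epsilon v)\doteq
\int_C\alpha_t\wedge\phi_\epsilon^*o_t+c(t),$$
where $c(t)$ is the contribution of the periods of $f_\beta$ and does not
depend on $\epsilon$. We differentiate at $\epsilon=0$ and then at $t=0$,
using $o_0=0$. By (\ref{expansion}) and linearity, it is enough to prove
that
\begin{equation}\label{goal}
\int_C\alpha\wedge L_v\dot o\doteq
\sum_{i,j}v_i\int_C\rho_{ij}(\alpha\otimes\beta)\wedge\dot w_j.
\end{equation}

Differentiating $\omega_t\wedge o_t=\omega_t\wedge df_t$ we find, on
$U\setminus C$,
\begin{equation}\label{odot}
\omega\wedge\dot o=\omega\wedge d\dot f
-\sum_j\partial_jf_\beta\ \omega\wedge r^*\dot w_j,
\end{equation}
where $\dot f$ is single-valued. In particular $\omega\wedge\dot o$ is
closed. Let $u$ be the real-linear function with the same periods as
$f_\alpha$, and let $\Xi=(f_\alpha-u)\,\omega\wedge\dot o$. Then $d\Xi$ is
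smooth on $U$. If $M$ is the boundary of a tube shrinking to $C$, Cartan's
formula gives $\int_ML_v\Xi\to0$. Expanding $L_v\Xi$ by the Leibniz rule,
we obtain
$$\int_C\alpha\wedge L_v\dot o\doteq
\lim\int_M(f_\alpha-u)\,\omega\wedge L_v\dot o
=-\lim\sum_iv_i\int_M\partial_if_\alpha\ \omega\wedge\dot o.$$
Now substitute (\ref{odot}). The form
$\partial_if_\alpha\,\omega\wedge d\dot f$ is exact, and the other terms
give (\ref{goal}).\qed

Let $N=\ker\gamma^2_C\subset I_2(C)$. Take $C_t=C$ and $Q_t=Q\in N$, and
let the $\dot w_j\in V$ be arbitrary. The Proposition shows that
$\rho_{ij}(Q)$ is orthogonal to $V$. Therefore
\begin{equation}\label{holomorphic}
\rho_{ij}(N)\subseteq V_0.
\end{equation}

\subsection{Two criteria}
\begin{PROP}\label{criteria}
{\rm(i)} Assume that $C$ is not hyperelliptic and that the vectors
$(\rho_{i1}(Q),\rho_{i2}(Q))$, for $i=1,2$ and $Q\in I_2(C)$, span
$H\oplus H$. Then statement {\rm(1)} of Theorem \ref{B} holds.

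\noindent{\rm(ii)} Assume that $\gamma^2_C$ has corank $2$ and that, for
every $v\ne0$, the map $Q\mapsto\sum_iv_i(\rho_{i1}(Q),\rho_{i2}(Q))$ sends
$N$ onto $V_0\oplus V_0$. Then statement {\rm(2)} holds.
\end{PROP}
\proof Let ${\mathcal S}$ be the Kuranishi space of $C$. The deformations
of $C\subset X$, up to translation, depend on $3+(g-2)$ parameters. Their
map to ${\mathcal S}$ has countable fibers, because a Jacobian has only
countably many quotient abelian surfaces. So they fill an analytic germ
${\mathcal A}\subset{\mathcal S}$ of dimension $g+1$.

If $\kappa\in H^1(T_C)$ is the Kodaira-Spencer class of a deformation, then
$\int_C\alpha\wedge\dot w_j\doteq\langle\kappa,\alpha w_j\rangle$ for
$\alpha\in V$. By the base-point-free pencil trick,
$W\cdot V_0\subset H^0(K_C^2)$ has dimension $2g-4$. So its annihilator in
$H^1(T_C)$ has dimension $g+1$.

(i) In the manifold of pairs $(C',W')$, let ${\mathcal Z}$ be the zero
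scheme of $\lambda_{W'}\circ\gamma^2_{C'}$. By Proposition \ref{derivative}
and the hypothesis, a tangent vector to ${\mathcal Z}$ at $(C,W)$ satisfies
$[\dot w_j]\in H^\perp=H^1(X,\CC)$. In particular $\kappa$ annihilates
$W\cdot V_0$. If $\kappa=0$, then $\dot w_j\in V\cap H^1(X,\CC)=W$, and the
tangent vector is zero. So the tangent space has dimension at most $g+1$.
By (\ref{cfp}), ${\mathcal Z}$ contains the $(g+1)$-dimensional germ of
pairs obtained by deforming $C\subset X$. Hence it is smooth and equal to
that germ.

(ii) By \S\ref{inclusion}, $C$ is not hyperelliptic, so the spaces
$I_2(C_t)$ form a vector bundle on ${\mathcal S}$. Split it as
$N_t\oplus I'_t$, with $N_0=N$, and extend $w_1,w_2$ holomorphically over
${\mathcal S}$. The subspace $\gamma^2(I'_t)$ has codimension $2$, so it is
the kernel of a holomorphic family of maps
$\mu_t:H^0(K^4_{C_t})\rightarrow W$ with $\mu_0=\lambda_W$. The locus where
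$\gamma^2$ is not surjective is the image of
$${\mathcal D}=\{(t,[v])\ :\ \mu_t(\gamma^2Q)(v)=0\text{ for all }Q\in N_t\}
\subset{\mathcal S}\times\proj^1.$$
On $\gamma^2(N_t)$ the maps $\mu_t$ and $\lambda_{W_t}$ agree to first
order in $t$, because $\gamma^2(N_0)=0$. By Proposition \ref{derivative}
and the hypothesis, the tangent space to ${\mathcal D}$ at any $(0,[v])$ is
the product of $(W\cdot V_0)^\perp$ and $T_{[v]}\proj^1$, of dimension
$g+2$. But ${\mathcal D}$ contains ${\mathcal A}\times\proj^1$, by
(\ref{cfp}). So the two coincide near the compact set
$\{0\}\times\proj^1$, which proves (2).\qed

Suppose now that $\gamma^2_X$ is surjective. A quadric containing $X$ is a
symmetric tensor $\sum f_a\otimes f'_a$, with $f_a,f_a'\in H^0(\OO_X(C))$
and $\sum f_af'_a=0$. Up to a constant, its image under $\gamma^2_X$ is the
matrix $(\sum_a\partial_if_a\,\partial_jf'_a)$. So this matrix can be any
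symmetric matrix with entries in $H^0(\OO_X(2C))$. If $Q\in I_2(C)$ is the
restricted quadric, then the $\rho_{ij}(Q)$ are the residues of the entries
times $\omega$, and $Q\in N$ when the entries have at most simple poles.

The residue sends $H^0(\OO_X(C))$ onto $V_0$. It sends $H^0(\OO_X(2C))$
onto $H$ by Griffiths' theorem (\cite{voisin}, Theorem 6.5), which applies
because $H^i(\Omega_X^j(nC))=0$ for $i,n>0$. Finally $\gamma^2_C$ has
corank $2$ by \cite{cfp}, Theorem A, and in particular $C$ is not
hyperelliptic. Thus both criteria apply, and (1) and (2) hold.

\subsection{General abelian sections}
The hypotheses of Proposition \ref{criteria} are open conditions, so it
suffices to check them on the curves of \S\ref{degeneration}. There
$H=\bigoplus_{\chi\ne1}H_\chi$ and $V_0=\bigoplus_{\chi\ne1}V_\chi$, with
$\dim H_\chi=2$ and $\dim V_\chi=1$. The maps $\rho_{ij}$ commute with
$T^*$, so we can work with one $\chi\ne1$ at a time.

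Let $\Gamma_1,\Gamma_2$ be loops in $E\setminus\{0,-h\}$ on which $dz$ has
periods $\pi$ and $\pi\tau$. For small $q$ they lift to loops in $C$, close
to the graph of $\zeta(z)$. Put
$$M_m=\begin{pmatrix}2e_2&me_1\\ me_1&m^2\end{pmatrix},\qquad
M'_m=\begin{pmatrix}2e'_3&me'_2\\ me'_2&m^2e'_1\end{pmatrix},$$
all functions being evaluated at $mh$.

\begin{LEM}\label{periods}
As $q\to0$, the periods over $\Gamma_1$ and $\Gamma_2$ of the matrix
$(\rho_{ij})$ tend to zero for the rescaled tensors $P_*$ and $P_r$ with
$r$ even. For the rescaled $P_{2m-1}$ they tend, up to a common non-zero
factor independent of $m$, to $\pi M'_m$ and $\pi\tau M'_m+2\ii M_m$.
\end{LEM}
\proof The functions $f_\alpha$ are sums of the $f_j$, except that
$f_{w_2}=-\partial_z\log\theta$. A period of $\rho_{ij}$ is an integral
over a fixed tube around the graph. So its limit is the integral over
$\Gamma_1$ or $\Gamma_2$ of the residue at $\zeta=\zeta(z)$ of a sum of
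forms $\partial_if\,\partial_jf'\,d\zeta/\zeta$, where $f,f'$ are among the
functions (\ref{f0}) and $-\partial_z\log\theta_0$. These forms are
rational in $\zeta$, so we may compute instead the residues at $\zeta=0$
and $\zeta=\infty$.

By (\ref{f0}) the products $\partial_if\,\partial_jf'$ belonging to $P_*$,
or to $P_r$ with $r$ even, vanish at both points. (At $\infty$ use
$f_0^0-1=-\vartheta(z)/\theta_0$.) For $P_{2m-1}$ put $a=mh$ and
$$u_{ij}(z)=\partial_i\bigl(\zeta^mF(z,a)\bigr)\,
\partial_j\bigl(\zeta^{-m}F(z,-a)\bigr).$$
The residue is $u_{ij}(z)$ at $0$ and $-\chi u_{ij}(z+h)$ at $\infty$. The
function $u_{ij}$ is elliptic with a single pole, so the periods of
$u_{ij}\,dz$ are unchanged by translation. Hence the limit is
$-(1-\chi)\int u_{ij}\,dz$. Integrating by parts, we see that this is
$1-\chi$ times the Hessian at $v=0$ of
$$e^{mv_2}\int F(z+v_1,a)F(z,-a)\,dz.$$
By (\ref{fay}), the integral equals $\pi F'(v_1,a)$ over $\Gamma_1$, and
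$\pi\tau F'(v_1,a)+2\ii v_1F(v_1,a)$ over $\Gamma_2$. The Hessians of
$e^{mv_2}F'(v_1,a)$ and $e^{mv_2}v_1F(v_1,a)$ are $M'_m$ and $M_m$.\qed

These matrices are symmetric, so symmetrizing a tensor just doubles them.
Now let $k=0$ or $k=2$, and enlarge ${\mathcal F}_\chi$ so that it contains
$B_1^\sharp,\dots,B_n^\sharp$, with $n>n_k$. For $n=3$ ($k=0$) and $n=7$
($k=2$) this is possible if $2n-1<d/2$, that is if $g\ge4n$. Consider the
$k$-jet map on linear combinations of the corresponding tensors. By
\S\ref{end} it has the same rank for $q=0$ and for small $q\ne0$, so its
kernel, of dimension $n-n_k$, varies continuously. By the proof of
Proposition \ref{independent}, the coefficients $c_m$ of the $B_m^\sharp$
embed the kernel at $q=0$ in the space of solutions of (\ref{moments}) with
$l=k$. This space has dimension $n-n_k$ as well. So \emph{every solution
$(c_m)$ is the limit of elements of $I_2(C)_\chi$ if $k=0$, and of $N_\chi$
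if $k=2$}. By Lemma \ref{periods}, the limit periods of these elements are
given by $\sum c_mM_m$ and $\sum c_mM_m'$.

\medskip\noindent\emph{Proof of {\rm(1)} for $g\ge12$.} Take $k=0$ and
$n=3$. The curve is not hyperelliptic, since $\gamma^0_C$ is surjective by
\S\ref{end}. The only equation (\ref{moments}) is $c_1+c_2+c_3=0$. To apply
Proposition \ref{criteria}(i) it suffices to prove that, for some $\tau$
and $h$, the vector $M_m\ell+M'_m\ell'$, with $\ell,\ell'\in\CC^2$, is
independent of $m=1,2,3$ only if $\ell=\ell'=0$. This is the non-vanishing
of a determinant of size $4$. Divide the first column of $M_m'$ by
$-16\eta$ and let $\eta\to0$. By (\ref{fourier}), with $a=mh$, the four
columns of $(M_m,M_m')$ become
$$\begin{pmatrix}-2/3\\ m\cot a\end{pmatrix},\quad
\begin{pmatrix}m\cot a\\ m^2\end{pmatrix},\quad
\begin{pmatrix}2\cos2a\\ m\sin2a\end{pmatrix},\quad
\begin{pmatrix}0\\ -m^2/\sin^2a\end{pmatrix}.$$
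Suppose that a linear combination of them is independent of $m$. Lemma
\ref{vandermonde}(i), applied to $1$, $a\cot a$, $\cos 2a$, shows that the
second and third coefficients vanish. Applied to $1$, $a\cot a$,
$a^2/\sin^2a$, it then shows that the other two vanish.\qed

\medskip\noindent\emph{Proof of {\rm(2)} for $g\ge28$.} Take $k=2$ and
$n=7$. The corank of $\gamma^2_C$ is $2$ by \S\ref{end}. We claim that, for
small $\eta\neq0$, the seven functions
$$1,\quad a^2,\quad ae_1,\quad e_2,\qquad e_3',\quad ae_2',\quad a^2e_1'$$
are linearly independent. As the $e_i$ are periodic, it is enough to check
the three sets $\{1,e_1'\}$, $\{e_1,e_2'\}$ and $\{1,e_2,e_3'\}$. The first
two are independent because $e_1$ has a pole at $0$, while $e_2'\ne0$ is
regular there. For the third, by (\ref{fourier}) the coefficients of
$\cos 2a$ and $\cos4a$ have leading terms $8(\eta,\eta^2)$ in $e_2$ and
$-16(\eta,2\eta^2)$ in $e_3'$. This proves the claim.

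The first four functions give the equations (\ref{moments}), and the last
three give the entries of $M'_m$. By Lemma \ref{vandermonde}(i), the map
$(c_m)\mapsto\sum c_mM_m'$ sends the solutions of (\ref{moments}) onto the
space of symmetric matrices. By compactness of $\proj^1$, for small $q$ and
all $v\ne0$ the map of Proposition \ref{criteria}(ii) therefore has rank at
least $2$ on $N_\chi$. By (\ref{holomorphic}) its image is
$V_\chi\oplus V_\chi$. This completes the proof of Theorem \ref{B}.\qed

\medskip\noindent\emph{Proof of the Corollary.} By a theorem of Bauer and
Szemberg (\cite{bauer}, Appendix), the Seshadri constant of an ample line
bundle $L$ on an abelian surface is at least the minimum of
$\frac12\sqrt{7\chi(L)}$ and the $L$-degrees of the elliptic curves. If $X$
is simple and $g\ge38$, the Seshadri constant of $\OO_X(C)$ is thus greater
than $8$. Then $\gamma_X^2$ is surjective by \cite{al}, and (2) holds at
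$C$. The curves with non-surjective $\gamma^2$ which lie on no abelian
surface form a constructible subset of $M_g$. Its Zariski closure is its
closure in the classical topology, so it contains no such $C$. We take the
complement of this closure.\qed

The same proof applies to every $C\subset X$ with $g\ge38$ such that $X$
contains no elliptic curve meeting $C$ in degree at most $8$.

\begin{remark}\label{limits}
(a) At a non-hyperelliptic curve the scheme ${\mathcal Z}$ is defined by
$(g-2)(g-3)$ equations in a manifold of dimension $5g-7$. For $4\le g\le6$
its dimension exceeds $g+1$, so (1) fails. The locus where $\gamma^2$ is
not surjective has codimension at most $\max\{0,\binom{g-2}2-7g+8\}$. For
$4\le g\le21$ this is less than $2g-4$, so (2) fails.

\noindent(b) A global converse does need some generality assumption. Let
$C$ be bielliptic of genus $g\ge4$, and let $W$ be any base-point-free
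pencil of anti-invariant forms. The involution acts trivially on $I_2(C)$,
and $\lambda_W$ vanishes on invariant quartic differentials. So (\ref{cfp})
holds, although only countably many such $W$ come from abelian surfaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{al} N. Alvarado, \emph{Jets-separation thresholds, Seshadri
constants and higher Gauss-Wahl maps on abelian varieties},
arXiv:2407.20769.

\bibitem{abs} E. Arbarello, A. Bruno, E. Sernesi, \emph{On hyperplane
sections of K3 surfaces}, Algebr. Geom. 4 (2017), 562--596.

\bibitem{bauer} Th. Bauer, \emph{Seshadri constants and periods of
polarized abelian varieties}, with an appendix by Th. Bauer and
T. Szemberg, Math. Ann. 312 (1998), 607--623.

\bibitem{ccm} A. Calabri, C. Ciliberto, R. Miranda, \emph{The rank of the
second Gaussian map for general curves}, Michigan Math. J. 60 (2011),
545--559.

\bibitem{cfp} E. Colombo, P. Frediani, G. Pareschi, \emph{Hyperplane
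sections of abelian surfaces}, J. Algebraic Geom. 21 (2012), 183--200.

\bibitem{fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture
Notes in Math. 352, Springer, 1973.

\bibitem{gr} Ph. Griffiths, \emph{Variations on a theorem of Abel}, Invent.
Math. 35 (1976), 321--390.

\bibitem{ra} S. Ramanan, \emph{Ample divisors on abelian surfaces}, Proc.
London Math. Soc. 51 (1985), 231--245.

\bibitem{ro} A. D. Rios Ortiz, \emph{Higher Gaussian maps on K3 surfaces},
arXiv:2112.09101.

\bibitem{voisin} C. Voisin, \emph{Hodge theory and complex algebraic
geometry II}, Cambridge University Press, 2003.

\bibitem{wahl} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein
singularity}, Duke Math. J. 55 (1987), 843--871.

\bibitem{ww} E. T. Whittaker, G. N. Watson, \emph{A course of modern
analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
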